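\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\Slc}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\ck}{\mathcal K}
\newcommand{\cv}{\mathcal V}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm d}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\df}{\mathrm{def}\,}

\begin{document}

\title{Covariant Loop Quantum Gravity, Graviton Damping, and the Feynman Propagator from Dissipative Curvature Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-energy perturbation theory of covariant Loop Quantum Gravity (LQG) is carried to the continuum limit, at leading order in the large spins and at second order in the perturbations of flat spacetime. The analysis covers the Lorentzian EPRL model on every periodic triangulation with spacelike tetrahedra and for every Barbero-Immirzi parameter $\g>0$. No invertibility of a Hessian is assumed. The effective action is the linearized Einstein-Hilbert action plus a local four-derivative correction. In vacuum, the imaginary part of the correction is bounded below by a positive multiple of the Bel-Robinson density. The correction is therefore never the Lorentz-invariant Weyl-squared term. Both graviton polarizations are damped, at a rate of at least $\mathrm{const}\cdot\g\alpha\kappa^3/(1+\g^2)$, where $\alpha$ is the area spacing and $\kappa$ the wave number. As $\alpha\to0$ the damping becomes the $i\epsilon$ prescription, and the metric two-point function converges to the Feynman propagator of general relativity.
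\end{abstract}

\maketitle

Covariant LQG defines the dynamics of quantum geometry by a spinfoam amplitude \cite{reviews}. Its best studied Lorentzian version is the Engle-Pereira-Rovelli-Livine (EPRL) model \cite{EPRL}. If this model is a theory of gravity, its perturbations of flat spacetime must contain the graviton, and the model should predict how the graviton is modified at short wavelength.

A perturbation theory for this purpose was set up by Han \cite{Han13}. It gives the Regge action together with a complex correction quadratic in the deficit angles, which was described there as nonlocal. The correction was later studied numerically through complex critical points \cite{complex}. Recently it has been derived analytically on a fixed triangulation, under the working hypothesis that several Hessian blocks are invertible \cite{Han26,Qu}. In the continuum it is expected to become a Weyl-squared term \cite{Qu}, by analogy with area Regge calculus \cite{area}. The EPRL graviton propagator has mainly been studied on a single 4-simplex \cite{propagator}.

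In this paper the long-wavelength theory is derived on infinite triangulations, with the required invertibility proved. The correction turns out to be local and strictly dissipative, Eqs.~(\ref{main}) and (\ref{EA}). Its part that survives in vacuum cannot be Lorentz invariant, for any $\g$ and any admissible periodic triangulation. The dissipation gives the graviton a finite lifetime, Eq.~(\ref{rate}), and produces the Feynman propagator in the continuum limit, Eq.~(\ref{Feynman}).

On a simplicial manifold $\ck$ the EPRL amplitude is a sum, over spins $\lambda j_f$, of integrals of $e^{\lambda S}$ over $g_{ve}\in\Slc$ and $z_{vf}\in\mathbb{CP}^1$. The action is \cite{hanPI}
\begin{gather}
S=\sum_f j_f\left(\cv_f+i\g\ck_f\right),\label{S}\\
\cv_f=\sum_e\ln\frac{\langle Z,Z'\rangle^2}{\|Z\|^2\|Z'\|^2},\qquad
\ck_f=\sum_e\ln\frac{\|Z\|^2}{\|Z'\|^2}.\nonumber
\end{gather}
The labels $v,e,f$ stand for 4-simplices, tetrahedra and triangles. An oriented loop $\partial f$ runs around each triangle, and $e$ ranges over the tetrahedra that it crosses. At a crossing from $v$ to $v'$ we write $Z=g_{ve}^\dagger z_{vf}$ and $Z'=g_{v'e}^\dagger z_{v'f}$. The inner product is antilinear in its first argument. As in \cite{Han13}, Poisson resummation makes the $j_f$ continuous, and we work in the sector without windings.

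The regime of interest is
\begin{equation}
\ell_P^2\ll\alpha\ll L^2,\qquad \alpha=\g\lambda\ell_P^2,
\end{equation}
where $\ell_P^2=8\pi G\hbar$ and $L$ is the wavelength. Lengths are measured in units of $\sqrt\alpha$ unless $\alpha$ is displayed, so that $j_f$ is the area of $f$. We keep the leading order in $1/\lambda$ and the second order in the perturbations. All results below are thus statements about the Hessian of $S$ at one flat critical configuration.

The background is a triangulation of Minkowski space, of signature $(-+++)$, by nondegenerate 4-simplices with spacelike tetrahedra. It is invariant under a lattice of translations with cell volume $V$ \cite{noteexist}. Norms are taken in a fixed inertial frame. The letter $c$ denotes positive constants independent of $\g$, while $O$-symbols may depend on $\g$.

We begin with the first variation of $S$. The mismatch at a crossing is $d_{ef}=\det(Z,Z')/(\|Z\|\|Z'\|)$, and Lagrange's identity gives
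\begin{equation}
\re S=\sum_{(e,f)}j_f\ln\left(1-|d_{ef}|^2\right).\label{ReS}
\end{equation}
Put $w=\langle Z,\delta Z\rangle/\|Z\|^2$ and define $w'$ likewise. At fixed spins,
\begin{gather}
\delta S=2i\,\im\!\left[(1-i\g)\Omega\right]+r,\qquad \Omega=\sum_{(e,f)}j_f(w'-w),\nonumber\\
r=2\sum_{(e,f)}j_f\left[\frac{\delta\langle Z,Z'\rangle}{\langle Z,Z'\rangle}-\bar w-w'\right].\label{dS}
\end{gather}
Neither $\Omega$ nor $r$ depends on $\g$, and each term of $r$ vanishes where $d_{ef}=0$. The form $\Omega$ is complex linear in $(\delta g^\dagger,\delta z)$. It vanishes precisely when
\begin{equation}
b_{vef}=b_{ve'f},\qquad \sum_{f\subset e}\epsilon_{vef}\,j_f\,b_{vef}=0,\label{crit}
\end{equation}
where
\[
b_{vef}=\frac{z_{vf}z_{vf}^\dagger\, g_{ve}g_{ve}^\dagger}{\|g_{ve}^\dagger z_{vf}\|^2}-\frac12 .
\]
Here $e,e'$ are the two tetrahedra of $v$ that contain $f$, and $\epsilon_{vef}=\pm1$ according as $\partial f$ enters or leaves $v$ through $e$. We identify vectors with Hermitian matrices. Then $b_{vef}$ is the unit boost generator in the plane of the timelike normal $N_{ve}=(g_{ve}g_{ve}^\dagger)^{-1}$ and the null vector $\ell_{vf}=z_{vf}z_{vf}^\dagger$.

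Every Regge geometry near the flat one solves Eq.~(\ref{crit}) with $d_{ef}=0$, as is known from \cite{reconstruction,hanPI}. To see this, place each $v$ in its own Minkowski space, near its background position. Let $g_{ve}^\dagger$ carry $e$ to a copy in the slice $t=0$, the same copy for $v$ and $v'$. Let $j_f$ be the area and $\ell_{vf}$ a future null normal of $f$. The loop $\partial f$ crosses the tetrahedra on one side of $f$ toward the future, and those on the other side toward the past. We take the null normal that points to the first side \cite{noteorient}. The second equation in (\ref{crit}) is then the closure of $e$.

The holonomy $U_f=\prod_e(g_{v'e}^\dagger)^{-1}g_{ve}^\dagger$ of such a configuration fixes the triangle. It is the boost $e^{\Theta_fb_{vef}}$ by the deficit angle $\Theta_f$. Since $U_fz_{vf}=e^{\Theta_f/2}z_{vf}$, we obtain $\cv_f=0$ and $\ck_f=\Theta_f$. The flat background is therefore critical with respect to the spins as well. On it we take $g_{ve}=g_{v'e}$ and $z_{vf}=z_{v'f}$, and we write $b_f$ for $b_{vef}$.

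Let $\phi$ denote a perturbation of $(j,g,z)$. The gauge transformations, $\Slc$ at each $v$ and SU(2) at each $e$, act freely on perturbations. We fix them by six conditions on the normals of each $v$ and three further conditions at each $e$, in the same way in all cells. By Eq.~(\ref{ReS}) the quadratic action is $\frac12\phi\cdot Q\phi$ with
\begin{equation}
Q=iH-2D^tD.\label{Q}
\end{equation}
Here $H$ is real and symmetric, and $D\phi$ lists the real and imaginary parts of $\sqrt{j_f}\,\delta d_{ef}$. All linear maps are first defined on real perturbations and then complexified. The dot is bilinear. A length perturbation $\delta l$ defines a \emph{Regge perturbation} $\phi=\mathsf L\,\delta l$, where $\mathsf L$ is local and periodic. From now on $\Theta_f$ is the linearized deficit angle. The preceding two paragraphs give
\begin{equation}
D\mathsf L=0,\qquad Q\mathsf L\,\delta l=i\g\,\Theta[\delta l],\label{QL}
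\end{equation}
where $\Theta$ sits in the spin components.

We need the converse, which is a linearized form of the reconstruction theorem \cite{reconstruction}. Let $\ce\phi$ be the linearization of the real covector $\im\Omega$, and suppose that $\ce\phi=0$ at a simplex $v$.

The first equation in (\ref{crit}) is solved by taking $\ell_{vf}$ in the plane of the perturbed normals $N_e,N_{e'}$. This solution is unique to first order. Indeed, in a spinor basis adapted to $f$ the background has $g_{ve}g_{ve}^\dagger=\mathrm{diag}(e^{-\eta_e},e^{\eta_e})$. For $z=(1,x)$ the homogeneous equation reads $(e^{2\eta_e}-e^{2\eta_{e'}})\bar x=0$, and $\eta_e\neq\eta_{e'}$.

It follows that $\epsilon_{vef}j_fb_{vef}=m_{ee'}N_e\wedge N_{e'}$ with $m_{ee'}$ symmetric. Closure allows us to define $m_{ee}$ so that $\sum_{e'}m_{ee'}N_{e'}=0$. The five normals obey a single linear relation $\sum_e\nu_eN_e=0$, with all $\nu_e\neq0$. Hence $m_{ee'}\propto\nu_e\nu_{e'}$, and the normals fix the ten spins up to a common factor. The spins are thus the areas of a 4-simplex with these normals. Each step solves a linear system of constant rank, so it is valid to first order.

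If in addition $D\phi=0$ on a tetrahedron, its copies in $v$ and $v'$ have the same area vectors in the frame of $e$. The area vectors determine a tetrahedron smoothly, so the copies agree up to translation. We conclude:

\smallskip\noindent
(I) \emph{Up to gauge, the common kernel of $D$ and $\ce$ consists of the Regge perturbations. This holds on $\ck$, and also on the star of any triangle.}
\smallskip

The next step bounds the curvature by the mismatch. The curvature of an arbitrary perturbation is $F_f=\delta U_f$, which equals $\Theta_fb_f$ in the Regge case. Suppose that $Q\phi=0$ near $f$. Let $\|\cdot\|_f$ be the norm restricted to the simplices around $f$ and to their tetrahedra.

Since $\Omega$ is complex linear, the factor $1-i\g$ in Eq.~(\ref{dS}) acts on $\im\Omega$ as a rotation times $\sqrt{1+\g^2}$. The linearization of $r$ is a function of $D\phi$. The equations for $g$ and $z$ therefore imply
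\begin{equation}
\|\ce\phi\|_f\leq c\,\|D\phi\|_f.\label{E}
\end{equation}
The linear maps $\delta\cv_f$ and $F_f-\delta\ck_f\,b_f$ do not depend on $\g$. By (I) they vanish on the common kernel of $D$ and $\ce$ on the star of $f$, which is a finite-dimensional problem. Both are thus bounded by $c(\|D\phi\|_f+\|\ce\phi\|_f)$, and hence by $c\|D\phi\|_f$. The equation for $j_f$ is $\delta\cv_f+i\g\,\delta\ck_f=0$, which bounds $\delta\ck_f$ too. This proves:

\smallskip\noindent
(II) \emph{Every real or complex solution of $Q\phi=0$ near $f$ satisfies}
\begin{equation}
\frac{\g^2}{1+\g^2}\,|F_f|^2\leq c\,\|D\phi\|_f^2.\label{local}
\end{equation}

That the spin equation ties curvature to a twist, which weak gluing makes costly, is the known mechanism of the flatness problem \cite{flatness,weak}. Eq.~(\ref{local}) turns it into an inequality. Periodicity was not used. By (I) the rank of $(D,\ce)$ on a star depends only on the number of its simplices. So $c$ is uniform over all flat triangulations whose simplices come from a fixed compact set of admissible ones.

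Some kinematics of linearized Regge calculus is needed next. A length perturbation defines a piecewise constant metric perturbation $h^\ck$. Its linearized Riemann and Einstein tensors are the distributions \cite{Regge}
\begin{equation}
\mathrm{Riem}=-\sum_f\Theta_f\,b_f\otimes b_f\,\delta_f,\qquad G=-\sum_f\Theta_f\,q_f\,\delta_f.\label{distr}
\end{equation}
Here $b_f$ is read as the unit bivector normal to $f$, $q_f$ is the projector onto $f$, and $\delta_f$ is its area measure. The change of area is $s_f=\frac12\int_fq_f\cdot h^\ck$.

The Bianchi identity $\partial_\mu G^{\mu\nu}=0$ says that $\sum_{f\supset l}\Theta_fn_{fl}=0$ at each segment $l$, where $n_{fl}$ is the outward unit normal of $l$ in $f$. Write $(\df p)_{\mu\nu}=\partial_\mu p_\nu+\partial_\nu p_\mu$. If $\Theta$ is periodic, Gauss' theorem gives
\begin{equation}
\sum_{f\in\mathrm{cell}}\Theta_f\int_fq_f\cdot\df p=0\label{Bianchi}
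\end{equation}
for every periodic, continuous, piecewise smooth vector field $p$.

A smooth field $h_{\mu\nu}$ is put on $\ck$ by the interpolation $\mathsf Ih$ of \cite{Christiansen},
\[
\delta(l^2)=\int_0^1h_{\mu\nu}(x+\tau l)\,l^\mu l^\nu\,\rmd\tau .
\]
It maps $\df\xi$ to the displacement of the vertices by $\xi$, whose deficit angles vanish. Every $h$ of degree at most one is of the form $\df\xi$. For a quadratic $h$, the angles $\Theta_f[\mathsf Ih]$ are therefore periodic and depend only on the constant Riemann tensor $R$ of $h$. We call them $\theta_f(R)$.

Now take $h=\eps e^{ikx}$ and expand in $k$ on a fixed cell. The constant term is interpolated exactly. The linear term is $\df\xi$ with $\xi$ quadratic, and the error $p$ of the piecewise linear interpolation of $\xi$ is periodic. With $R=O(k^2)$ the Riemann tensor of $h$ at the origin, we get
\begin{gather}
h^\ck-h=\df p+O(k^2),\qquad p=O(k),\nonumber\\
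\Theta_f[\mathsf Ih]=\theta_f(R)+O(k^3).\label{expand}
\end{gather}
Since $\df p$ has zero mean,
\begin{equation}
\frac1V\int_{\mathrm{cell}}e^{-ikx}h^\ck=\eps+O(k^2).\label{mean}
\end{equation}
We average Eq.~(\ref{distr}) against $e^{-ikx}$, integrate by parts, and compare the terms of order $k^2$. Plane waves span all Riemann tensors, so for every $R$
\begin{equation}
R=-\frac1V\sum_{f\in\mathrm{cell}}j_f\,\theta_f(R)\,b_f\otimes b_f.\label{meanR}
\end{equation}

Let $h'=\eps'e^{-ikx}$. By Eqs.~(\ref{Bianchi}) and (\ref{expand}), replacing $s_f[\mathsf Ih']$ with $\frac12\int_fq_f\cdot h'$ changes $\sum s_f[\mathsf Ih']\Theta_f[\mathsf Ih]$ by $O(k^4)$. The new sum is $-\frac12\int h'\cdot G[h^\ck]=-\frac12\int G[h']\cdot h^\ck$. Eq.~(\ref{mean}) then gives
\begin{equation}
\frac1V\sum_{f\in\mathrm{cell}}s_f[\mathsf Ih']\,\Theta_f[\mathsf Ih]=-\frac12\eps'\cdot G(k)\eps+O(k^4),\label{FP}
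\end{equation}
where $G(k)$ is the symbol of the linearized Einstein tensor. This is the familiar continuum limit of the Regge action \cite{Regge,RW}, here on any periodic triangulation.

We can now find all zero modes. Let $Q(k)$ be the finite matrix by which $Q$ acts on Bloch fields of momentum $k$. It is entire in $k$. For Bloch fields, dots and norms refer to one cell. If $k$ is real, Eq.~(\ref{Q}) gives
\begin{equation}
\re(\bar\phi\cdot Q\phi)=-2\|D\phi\|^2.\label{energy}
\end{equation}
So $Q(k)\phi=0$ forces $D\phi=0$, as in the treatment of one 4-simplex in \cite{KS}. By Eq.~(\ref{E}) and (I), $\phi$ is a Regge perturbation, and by Eq.~(\ref{QL}) it is flat. Minkowski space is simply connected, so developing simplex by simplex shows that $\phi$ comes from a vertex displacement $\xi$.

Let $T_n$ be the translation by a lattice vector $n$. Each $(T_n-e^{ikn})\xi$ changes no length, and is therefore a Killing field. Suppose first that $e^{ikn}\neq1$ for some $n$. Then $T_n-e^{ikn}$ is invertible on Killing fields, and we can subtract one from $\xi$ so that $(T_n-e^{ikn})\xi=0$. Every $(T_m-e^{ikm})\xi$ is now a Killing field annihilated by $T_n-e^{ikn}$, and so it vanishes. Thus $\xi$ is a Bloch field.

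For $k=0$, write $(T_n-1)\xi=a_n+\omega_nx$ with $\omega_n$ antisymmetric. Translations commute, so $\omega_nm=\omega_mn$. A three-index tensor that is symmetric in one pair and antisymmetric in another is zero. Hence $\omega_n=0$, and $\xi$ is linear plus periodic. We have shown:

\smallskip\noindent
(III) \emph{For every real $k\neq0$ in the Brillouin zone, the kernel of $Q(k)$ consists of the Bloch vertex displacements. For $k=0$ it is spanned by the periodic vertex displacements and the ten constant metrics $\mathsf{LI}h$.}
\smallskip

Choose a real complement $\ch$ to the kernel of $Q(0)$. It contains the heavy variables, among them the non-Regge-like spins. A symmetric bilinear form is nondegenerate on any complement of its kernel. The block $Q_\ch(k)$ is therefore invertible at $k=0$, and its inverse is analytic nearby.

For small complex $k$, every Bloch field is uniquely the sum of three terms: $\mathsf{LI}h$ with $h=\eps e^{ikx}$, a displacement that vanishes on one chosen orbit of vertices, and a field $\psi\in\ch$. This holds at $k=0$ by (III), and nearby by continuity. The displacement drops out of the action. Eliminating $\psi$ with Eq.~(\ref{QL}) leaves the kernel
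\begin{multline}
\eps'\cdot M(k)\eps=\frac{i\g}V\sum_{f\in\mathrm{cell}}s_f[\mathsf Ih']\,\Theta_f[\mathsf Ih]\\
+\frac{\g^2}{V}\,\Theta[\mathsf Ih']\cdot Q_\ch(k)^{-1}\Theta[\mathsf Ih].\label{M}
\end{multline}
It is analytic near $k=0$. It is also exactly invariant under $h\to h+\df\xi$ in each argument. By Eqs.~(\ref{expand}) and (\ref{FP}), $M=-\frac{i\g}2G(k)+O(k^4)$.

It remains to find the sign of the correction in vacuum. Let $C$ be a constant, possibly complex, Weyl tensor. The vector $\theta(C)$ annihilates the kernel of $Q(0)$. For periodic displacements this is Eq.~(\ref{Bianchi}). For constant metrics it follows by contracting Eq.~(\ref{meanR}), because $C$ has no Ricci part. The cell problem
\begin{equation}
Q(0)\,\psi_C=-i\g\,\theta(C)\label{cell}
\end{equation}
thus has a unique solution in $\ch$. By Eq.~(\ref{energy}),
\begin{equation}
\cd(C):=\frac{\|D\psi_C\|^2}{V}=-\frac{\g^2}{2V}\,\re\!\left[\overline{\theta(C)}\cdot Q_\ch(0)^{-1}\theta(C)\right].\label{D}
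\end{equation}

Take a quadratic field $h_C$ with Riemann tensor $C$. Then $\phi=\mathsf{LI}h_C+\psi_C$ solves $Q\phi=0$ on all of $\ck$. Both $F_f$ and $D\phi=D\psi_C$ are periodic. The part of $F_f$ due to $\psi_C$ is $\sum_e\pm X_e$, where $X_e$ is the periodic variation of the transport across $e$. It drops out of $\sum_fj_fF_f\otimes b_f$, by the closure of each tetrahedron. Eq.~(\ref{meanR}) therefore gives
\[
C=-\frac1V\sum_{f\in\mathrm{cell}}j_f\,F_f\otimes b_f .
\]
We apply the Cauchy-Schwarz inequality and sum Eq.~(\ref{local}) over a cell. Each tetrahedron is counted at most twenty times. The result is
\begin{equation}
\cd(C)\ \geq\ c_0\,\frac{\g^2}{1+\g^2}\left(|E|^2+|B|^2\right).\label{main}
\end{equation}
Here $E$ and $B$ are the electric and magnetic parts of $C$, so the bracket is the Bel-Robinson density. The constant $c_0>0$ depends only on $\ck$ and on the frame.

Restoring $\alpha$, Eq.~(\ref{M}) gives the effective action $I_{\mathrm{eff}}$, defined by writing the weight as $e^{iI_{\mathrm{eff}}}$:
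\begin{align}
I_{\mathrm{eff}}&=\frac1{\ell_P^2}\int\rmd^4x\left[-\frac14h\cdot G[h]+\alpha\mathcal L_4+O(\alpha^{3/2})\right],\nonumber\\
\mathcal L_4&=\mathcal L_4^{\mathrm{Regge}}+\frac{\g}{2iV}\,\theta(R)\cdot Q_\ch(0)^{-1}\theta(R).\label{EA}
\end{align}
The first term is the quadratic part of $\frac12\sqrt{-g}\,\mathcal R$. The term $\mathcal L_4^{\mathrm{Regge}}$ comes from the order $k^4$ in Eq.~(\ref{FP}), and it is real and independent of $\g$. For a real vacuum field with Weyl tensor $C$,
\[
\im\mathcal L_4=\cd(C)/\g>0\qquad(C\neq0).
\]
The consequences of Eqs.~(\ref{main}) and (\ref{EA}) are as follows.

\smallskip\noindent
\textbf{Graviton damping:} Let $k=(\omega,\vec k)$ be small, with $\omega$ complex, $\vec k$ real and $\kappa=|\vec k|>0$. On conserved tensors, $G(k)^{-1}T=(2/k^2)(T-\frac12\eta\,\tr T)$ modulo gauge. So $M(k)$ is invertible modulo gauge unless $k^2=O(|k|^4)$, where $|k|$ is the Euclidean norm.

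Near the light cone we set $\eps_{0\mu}=0$ and decompose
\[
\eps_{ij}=\eps^{TT}_{ij}+2\hat k_{(i}v_{j)}+\tau(\delta_{ij}-\hat k_i\hat k_j)+\sigma\hat k_i\hat k_j ,
\]
with $v\perp\hat k$. Then
\[
\eps\cdot G\eps=\tfrac12k^2\,\eps^{TT}\!\cdot\eps^{TT}-\omega^2v^2-k^2\tau^2+2\omega^2\sigma\tau .
\]
The block of $(v,\tau,\sigma)$ has an inverse of size $O(\kappa^{-2})$, and it couples to $\eps^{TT}$ at order $\kappa^4$. Eliminating it leaves the $2\times2$ matrix
\begin{equation}
-\frac{i\g}4\left[k^2+\Pi(k)\right],\qquad \Pi=\Pi_4+O(\kappa^5),
\end{equation}
where $\Pi_4$ is homogeneous of degree four.

For real null $k$, a wave with unit transverse traceless polarization $\eps$ is a vacuum field. Its Weyl tensor $C$ has $|E|^2+|B|^2=\kappa^4/2$. Eqs.~(\ref{M}), (\ref{D}) and (\ref{main}) give
\begin{equation}
\im(\bar\eps\cdot\Pi_4\eps)=-\frac8\g\,\cd(C)\leq-\frac{4c_0\g}{1+\g^2}\,\kappa^4.\label{ImPi}
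\end{equation}
Put $\omega=\pm\kappa(1+\kappa^2y)$, where $y$ is bounded at every root. Then $\kappa^{-4}(k^2+\Pi)=-2y+\Pi_4(\pm1,\hat k)+O(\kappa)$. By Rouch\'e's theorem there are exactly two roots for each sign, counted with multiplicity. In physical units they are
\[
\omega=\pm\kappa\left[1+\tfrac12\pi_a\alpha\kappa^2+o(\alpha\kappa^2)\right],\qquad a=1,2,
\]
where $\pi_a$ are the eigenvalues of $\Pi_4(\pm1,\hat k)$. Applying Eq.~(\ref{ImPi}) to the eigenvectors, the damping rate $\Gamma=\mp\im\omega$ obeys
\begin{equation}
\Gamma\ \geq\ \frac{2c_0\g}{1+\g^2}\,\alpha\kappa^3\,[1+o(1)]\label{rate}
\end{equation}
for both polarizations and all directions. Positive frequencies decay toward the future and negative frequencies toward the past, as in the time-ordered propagator of an unstable particle. By (III) there is no undamped wave at short wavelength either.

\smallskip\noindent
\textbf{Feynman propagator:} Read off the length of each segment from three area vectors of one tetrahedron that contains it, with the same choice in all cells. This assigns an $h^\ck$ to every $\phi$. For a conserved Schwartz tensor $T^{\mu\nu}$, the observable $h(T)=\int T\cdot h^\ck$ is invariant under vertex displacements. Write it as $J\cdot\phi$. Its tree-level two-point function is $-\lambda^{-1}J\cdot Q^{-1}J'$, where $Q$ is inverted at each real Bloch momentum, modulo displacements and without any regulator. For $T,T'$ fixed in physical units we show that, as $\alpha\to0$,
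\begin{multline}
\frac{\langle h(T)h(T')\rangle}{\ell_P^2}=O(\alpha|\ln\alpha|)\\
-4i\!\int\!\frac{\rmd^4p}{(2\pi)^4}\frac{\hat T(-p)\cdot\hat T'(p)-\frac12\tr\hat T(-p)\,\tr\hat T'(p)}{p^2-i0}.\label{Feynman}
\end{multline}
The second line is the Feynman propagator of general relativity. It does not depend on $\g$ or on $\ck$.

For the proof, use the variable $u=k^2/\kappa^2$ near each sheet of the light cone, and write $\Pi=\kappa^4P(u)$. For small $\kappa$ and $|u|\leq u_0$ with $u_0$ small, $P$ and $\partial_uP$ are bounded. By Eq.~(\ref{ImPi}) the anti-Hermitian part of $P$ is uniformly negative there. Hence
\begin{equation}
\|(u+\kappa^2P)^{-1}\|=O\!\left((|u|+\kappa^2)^{-1}\right).\label{res}
\end{equation}
Together with the formula for $G^{-1}$, this shows that $\|M(k)^{-1}\|=O((|k^2|+|k|^4)^{-1})$ modulo gauge. This bound is integrable in four dimensions. Away from $k=0$ the kernel in (III) has constant dimension, so $Q(k)^{-1}$ is bounded. The Bloch integral therefore converges.

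In lattice units the sources are $\hat T(k/\sqrt\alpha)$. Momenta outside a fixed small ball, including those shifted by reciprocal lattice vectors, thus contribute less than any power of $\alpha$. Inside the ball, Eq.~(\ref{mean}) shows that the source couples to $\eps$ with a relative error $O(k^2)$. Eliminating $\psi$ adds another such error and a bounded contact term. Near the cone, eliminating $(v,\tau,\sigma)$ has the same effect. Away from the cone, $M^{-1}=(2i/\g)G^{-1}+O(1)$. All these errors are of the size $(1+|k|^2\|M^{-1}\|)|\hat T||\hat T'|$. Their integral is $O(\alpha^2|\ln\alpha|)$, while the main term has order $\alpha$.

What is left is the transverse traceless block. For a $C^1$ function $\varphi$ we claim that
\[
\int_{-u_0}^{u_0}\!\rmd u\,\varphi(u)\left[\frac1{u+\kappa^2P(u)}-\frac1{u-i0}\right]=O(\kappa^2|\ln\kappa|)\,\|\varphi\|_{C^1}.
\]
By Eq.~(\ref{res}), replacing $P(u)$ with $P(0)$ costs an error of this size. So does replacing $\varphi(u)$ with $\varphi(0)$. The spectrum of $P(0)$ lies in the lower half-plane, so
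\[
\int_{-u_0}^{u_0}\frac{\rmd u}{u+\kappa^2P(0)}=i\pi+O(\kappa^2),
\]
and $i\pi$ is also the integral of $(u-i0)^{-1}$. This proves the claim. Integrating over $\vec k$, with $k=\sqrt\alpha\,p$ and $\alpha/(\g\lambda)=\ell_P^2$, gives Eq.~(\ref{Feynman}).

The $i0$ is thus produced by the weak gluing of the tetrahedra. It is distinct from the $i\varepsilon$ used in \cite{Toller} at the level of the vertex amplitude.

\smallskip\noindent
\textbf{The Weyl-squared term:} The vacuum correction induced by the heavy modes is quadratic in the Weyl tensor, but it is not the scalar $C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$. A boost along a plane wave rescales its Weyl tensor. Every Lorentz-invariant quadratic form therefore vanishes on plane waves, whereas $\cd$ does not.

Field redefinitions cannot remove the difference. Add to the Einstein-Hilbert action any Lorentz-invariant terms quadratic in the curvature, with complex coefficients and with form factors analytic in $\Box$. Plane waves with real null momentum still solve the linearized equations. By (III) the EPRL model has no such solution.

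Nor can the effect cancel in a positive average of $\cd$ over triangulations or their orientations, since each term is positive. This distinguishes it from the real lattice dispersion of Regge calculus \cite{RW}. There is no conflict with the Euclidean lattice results in \cite{area}, because in that signature the Weyl-squared scalar is itself positive.

\smallskip\noindent
\textbf{Restriction of the curvature:} Freeze the variables outside a finite region at real values, and let $\phi$ solve the linear equations inside. Then $\phi-\bar\phi$ is supported inside, so $\phi\cdot Q\phi=\bar\phi\cdot Q\phi$. The on-shell quadratic action has real part $-\|D\phi\|^2$, and (II) gives
\begin{equation}
\left|e^{\frac\lambda2\phi\cdot Q\phi}\right|\leq\exp\Big[-c\,\lambda\,\frac{\g^2}{1+\g^2}\sum_f|F_f|^2\Big].
\end{equation}
The sum runs over the triangles whose stars lie inside the region, and $c$ is independent of their number $N$. At this order an unsuppressed history needs $\sum_f|F_f|^2\lesssim(1+\g^{-2})/\lambda$. For $\g\lesssim1$, this sharpens the bound $\g^{-1}\lambda^{-1/2}$ of \cite{Han13} on the typical deficit angle by a factor $N^{-1/2}$.

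\smallskip\noindent
\textbf{Small Barbero-Immirzi parameter:} The power $\g^2$ in Eq.~(\ref{main}) is sharp whenever the linearized Regge equations have a solution $\mathsf Ih_C+\delta l$ with $\delta l$ periodic. In that case $\theta'=\theta(C)+\Theta[\delta l]$ annihilates all periodic Regge perturbations. The field $\psi'=\psi_C-\mathsf L\delta l$ solves $Q(0)\psi'=-i\g\theta'$ and has $D\psi'=D\psi_C$. By Eq.~(\ref{E}) and (I), it lies within $c\|D\psi'\|$ of a periodic Regge perturbation. Eq.~(\ref{energy}) then gives $2\|D\psi'\|^2\leq c\g\|D\psi'\|\|\theta'\|$, so $\cd(C)\leq c\g^2\|\theta'\|^2$. This agrees with the relative order $\g$ found in \cite{Han26}. Eq.~(\ref{main}) shows that the correction is never of higher order.

\smallskip
The role of the non-Regge-like spins, which was left open in \cite{Han13}, is thereby settled at quadratic order. They add no light field and no real pole. Their effect on long waves has a convergent derivative expansion, and its leading term absorbs gravitons. We have not evaluated $c_0$. For a given triangulation it is obtained from the finite linear system (\ref{cell}).

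Finally we recall the limits of the analysis. The expansion is around one critical configuration, and $\lambda\to\infty$ is taken before $\alpha/L^2\to0$. Corrections in $1/\lambda$, other critical configurations and timelike tetrahedra are not treated. It remains open whether a sum of amplitudes over triangulations can restore Lorentz invariance at order $\alpha$. The results above show that no single periodic triangulation of the type considered does so.

\begin{thebibliography}{99}
\bibitem{noteexist} Any periodic triangulation of $\mathbb R^4$ by straight simplices is admissible for a suitable flat Lorentzian metric. Choose a direction tangent to no tetrahedron, and take a sufficiently narrow light cone around it.
\bibitem{noteorient} With this choice $\Theta_f$ has the sign for which $\sum_fj_f\Theta_f=\frac12\int\sqrt{-g}\,\mathcal R$. Taking the other null normal on all triangles reverses the sign of the Regge action. The damping bound is unchanged, and the limit in Eq.~(\ref{Feynman}) becomes the anti-time-ordered propagator.
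\end{thebibliography}

\end{document}
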